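\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[teo]{Example}

\title[Kobayashi--Chen--Hu threefolds]{Kobayashi--Chen--Hu threefolds\\ are complete intersections}
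\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the threefolds on the Noether line constructed by Kobayashi, Chen and Hu are complete intersections in the product of $\PP^1$ with a weighted projective space, which depends only on the geometric genus. This gives a short proof of the theorem of Coughlan and Pignatelli that they are open in a unirational component of the moduli space, and that the general one is a Mori Dream Space. In fact all of them are. The same deformation argument, applied to one Jacobian matrix, produces the second component when the geometric genus is congruent to $22$ modulo $24$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A \emph{canonical threefold} is a complex projective threefold with canonical singularities and ample canonical class. It is \emph{on the Noether line} if $K^3=\frac43p_g-\frac{10}3$. Kobayashi \cite{Kob} found smooth threefolds on this line, and Chen and Hu \cite{CH} enlarged his list. We call these \emph{KCH threefolds} and recall their construction in \S\ref{sec!KCH}. Their invariants are
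\[
p_g=3d-2,\qquad K^3=4d-6,\qquad d\geq3.
\]
We write $\M_d$ for the coarse moduli space of canonical threefolds with these invariants.

Coughlan and Pignatelli \cite{CP} studied $\M_d$ through certain hypersurfaces $X(d;d_0)$ in toric fourfolds, fibred over $\PP^1$ in surfaces of degree $10$ in $\PP(1,1,2,5)$ (Definition \ref{def!X}). We give a new proof of their main theorem, the one stated in the introduction of \cite{CP}, in the following slightly stronger form.

\begin{teo}\label{thm!main}
Let $d\geq3$, that is, $p_g=3d-2\geq7$.
\begin{enumerate}
\item The KCH threefolds form a Zariski open subset of $\M_d$, whose closure is a unirational irreducible component (Theorem \ref{thm!first}).
\item Every KCH threefold is a Mori Dream Space. In particular, so is the general threefold in this component (Theorem \ref{thm!MDS}).
\item If $8$ divides $d$, then $\M_d$ has a second irreducible component, which contains all the threefolds $X(d;\frac78d)$. The smooth $X(d;\frac78d)$ are open and dense in it (Theorem \ref{thm!second}).
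\end{enumerate}
\end{teo}

The proof in \cite{CP} has two difficulties to overcome: the ambient fourfold changes with $d_0$, and the hypersurface is not ample in it. Part (1) is obtained there from toric vanishing theorems, together with degenerations of one fourfold to the next along which the equations are lifted. Part (2) uses a resolution of the fourfold, the Lefschetz theorem for big linear systems of \cite{RS}, and a criterion for Cox rings from \cite{ADHL}. Part (3) follows the canonical and bicanonical maps through a hypothetical degeneration, in order to apply a connectedness argument of Horikawa \cite{Hor}. Later Coughlan, Hu, Pignatelli and Zhang \cite{CHPZ} found many more components of $\M_d$, by classifying the threefolds on the Noether line and computing the dimensions of the resulting strata.

Both difficulties disappear in a larger ambient space. We show that, for fixed $d$, all KCH threefolds are complete intersections
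\[
X\subset\PP^1\times\PP(1^{d+2},2,5)
\]
of $d$ divisors of bidegree $(1,1)$ and one of bidegree $(0,10)$. They are therefore parametrised by one open subset of a vector space. Since the divisors of bidegree $(1,1)$ are ample, the classical Lefschetz theorem gives the Picard group. A single criterion shows that this family and the family of smooth $X(d;\frac78d)$ are both open in $\M_d$. The two families are disjoint, so they give different components, and there is no degeneration to construct or to exclude.

Cutting out a scroll by forms of bidegree $(1,1)$ is a classical device. It was applied to quadric surface fibrations by Hassett and Tschinkel \cite{HT}, and to conic bundles by Hassett and Hernandez \cite{HH}. Combining the Euler and normal bundle sequences is also standard, and is done in \cite[\S2]{CP} for $d_0=\lfloor\frac32d\rfloor$. Our contribution is the complete intersection model of the KCH threefolds, and the Jacobian computation for $d_0=\frac78d$. No result of \cite{CP} or \cite{CHPZ} is used in the proofs. We do not revisit the results of \cite{CP} outside Theorem \ref{thm!main}, such as the classification of simple fibrations or the fact that the two components meet.

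Section \ref{sec!toric} introduces the threefolds $X(d;d_0)$ and compares them with the KCH threefolds. This material comes from \cite[\S1 and \S5.1]{CP}; we prove what we need, reducing the cohomology computations to $\PP^1$. Section \ref{sec!ci} contains the openness criterion, the complete intersection model and the proofs of (1) and (2). Section \ref{sec!second} proves (3).

\section{Threefolds in toric bundles}\label{sec!toric}

\subsection{The ambient spaces}
For a vector bundle $\V=\bigoplus_{i=0}^r\hol(\alpha_i)$ on $\PP^1$ with $r\geq1$, set
\[
\FF=\FF(\V):=\Proj_{\PP^1}\big((\Sym\V)[y,z]\big),
\]
where $\V,y,z$ have degrees $1,2,5$. This is the toric variety of dimension $r+3$ with weight matrix
\[
\begin{pmatrix}
t_0&t_1&x_0&\cdots&x_r&y&z\\
1&1&-\alpha_0&\cdots&-\alpha_r&0&0\\
0&0&1&\cdots&1&2&5
\end{pmatrix}
\]
and irrelevant ideal $(t_0,t_1)\cap(x_0,\dots,x_r,y,z)$. Let $F$ be the class of a fibre and $M$ the tautological class, so that the sections of $nM+kF$ are the polynomials of bidegree $(k,n)$. The class $10M$ is Cartier. We write $D_\rho$ for the class of a coordinate $\rho$, and keep the same letters for restrictions to subvarieties.

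The singular locus of $\FF$ consists of the two curves where all the $x_i$ and one of $y,z$ vanish. On the smooth locus $\FF^\circ$ we have the Euler sequence \cite[Thm 8.1.6]{CLS}
\begin{equation}\label{eq!euler}
0\to\hol^2\to\bigoplus_\rho\hol(D_\rho)\to T_{\FF^\circ}\to0,
\end{equation}
in which the summand $\hol(D_\rho)$ acts through $\partial/\partial\rho$. In particular $K_\FF=-\sum D_\rho$.

\subsection{The hypersurfaces \texorpdfstring{$X(d;d_0)$}{X(d;d0)}}
Fix integers $d\geq3$ and $3\leq d_0\leq\frac32d$, and put
\[
\alpha=d_0-d,\quad \beta=2d-d_0,\quad e=\beta-\alpha\geq0,\quad \E=\hol(\alpha)\oplus\hol(\beta).
\]
Thus $\deg\E=d$. In the fourfold $\FF(\E)$, the surface $S=\{y=z=0\}=\PP(\E)$ is the Hirzebruch surface $\Sigma_e$.

\begin{df}\label{def!X}
An $X(d;d_0)$ is a member of $|10M|$ on $\FF(\E)$ with canonical singularities.
\end{df}

This agrees with \cite{CP}, where $M$ is called $H-dF$. A smooth Cartier divisor cannot meet the singular locus of $\FF(\E)$. So in the equation of a smooth $X(d;d_0)$ the coefficients of $y^5$ and $z^2$, which are constants, do not vanish. After rescaling and completing the square, the equation is
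\begin{equation}\label{eq!g}
g=z^2-(y^5+b_2y^4+b_4y^3+b_6y^2+b_8y+b_{10}),\qquad b_j\in H^0(S,jM).
\end{equation}

Conversely, let $X$ be any hypersurface of the form \eqref{eq!g}. It lies in $\FF^\circ$, and it is smooth along the curve $\Gamma=X\cap\{x_0=x_1=0\}$, because $z\neq0$ there. The complement $X\setminus\Gamma$ is a double cover of the total space of $\hol_S(2M)$, branched along
\[
T=\{y^5+b_2y^4+\dots+b_{10}=0\}.
\]
Hence $X$ is smooth if and only if $T$ is.

\begin{example}\label{ex!smooth}
The threefold $z^2=y^5+b_{10}$ is smooth if $b_{10}$ defines a smooth curve on $S$. When $d_0\geq d$ the bundle $\E$ is globally generated, and such a $b_{10}$ exists by Bertini's theorem. When $d=8m$ and $d_0=7m$ we may take
\[
b_{10}=x_1\big(x_0^9+(t_0^{90m}+t_1^{90m})x_1^9\big),
\]
whose two factors define disjoint smooth curves. The case $m=1$ appears in \cite[\S5.1]{CP}.
\end{example}

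For $n\in\ZZ$ consider the vector bundle on $\PP^1$
\[
\R_n:=\bigoplus_{\substack{i+j+2p+5q=n\\ i,j,p\geq0,\ q\in\{0,1\}}}\hol(i\alpha+j\beta)\,x_0^ix_1^jy^pz^q.
\]

\begin{lem}\label{lem!coh}
Let $X$ be given by \eqref{eq!g}. For all $n,k\in\ZZ$ and $\nu=0,1$ we have
\[
H^\nu(X,nM+kF)=H^\nu(\PP^1,\R_n(k)),
\]
compatibly with multiplication by polynomials modulo $g$. In particular
\begin{equation}\label{eq!ring}
\bigoplus_{n,k}H^0(X,nM+kF)=\CC[t_0,t_1,x_0,x_1,y,z]/(g).
\end{equation}
\end{lem}

\begin{proof}
Let $f\colon X\to\PP^1$ be the projection. Over a standard chart $\Spec A\subset\PP^1$, the threefold is the Proj of $R=A[x_0,x_1,y,z]/(g)$, which is free over $A[x_0,x_1,y]$ with basis $1,z$. Cover it by the open sets $x_0\ne0$, $x_1\ne0$, $y\ne0$. The \v Cech complex of $\bigoplus_n\hol_X(nM)$ is then two copies of the usual \v Cech complex of a polynomial ring in three variables. So its $H^0$ is $R$ and its $H^1$ vanishes. Thus $f_*\hol_X(nM)=\R_n$ and $R^1f_*\hol_X(nM)=0$, and the Leray spectral sequence gives the claim.
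\end{proof}

\begin{prop}\label{prop!inv}
The class $M+(d-2)F$ is ample on $\FF(\E)$ and restricts to the canonical class of every $X=X(d;d_0)$. If $X$ is smooth, then
\[
p_g=3d-2,\qquad K_X^3=4d-6,\qquad H^1(\hol_X)=H^2(\hol_X)=0,
\]
and the canonical image of $X$ is isomorphic to $\Sigma_e$.
\end{prop}

\begin{proof}
We have $K_\FF=-9M+(d-2)F$. The singular locus of $\FF$ has codimension $3$, so adjunction applies and gives $K_X$. Since $d,d_0\geq3$, the monomials $x_0^{10},x_1^{10},y^5,z^2$ all occur in $|10(M+(d-3)F)|$ with coefficients of nonnegative degree. This system is therefore base point free. It is ample on the fibres, so adding $10F$ makes it ample.

Now let $X$ be smooth. By Lemma \ref{lem!coh}, $H^1(\hol_X)=0$ and
\[
H^\nu(K_X)=H^\nu\big(\PP^1,\hol(d_0-2)x_0\oplus\hol(3d-d_0-2)x_1\big),\qquad\nu=0,1.
\]
This gives $p_g$, and $H^2(\hol_X)=H^1(K_X)^\vee=0$. Both summands have positive degree, so the canonical map is the projection $X\setminus\Gamma\to S$ followed by an embedding of $S$. Finally, $X$ has class $10M$ and $S$ has class $(2M)(5M)=10M^2$. Hence $(M^3)_X=(M^2)_S=d$ and $(M^2F)_X=(MF)_S=1$, so $K_X^3=d+3(d-2)$.
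\end{proof}

\subsection{The construction of Kobayashi, Chen and Hu}\label{sec!KCH}
We recall \cite[\S2]{CH}. Take integers $a\geq e\geq0$ with $2a-e\geq3$, and let $L=s+al$ on $\Sigma_e$, where $s$ is a section with $s^2=-e$ and $l$ is a fibre. Let $\tau\colon Q\to\Sigma_e$ be the $\PP^1$-bundle obtained by adding a section at infinity $E$ to the total space of $\hol(2L)$. Choose a smooth $T\in|5E+10\tau^*L|$; it is disjoint from $E$. In the double cover of $Q$ branched along $E+T$, the preimage of $E$ contracts to a curve. The result is a smooth threefold with ample canonical class, and these are the KCH threefolds.

\begin{prop}\label{prop!KCH}
The KCH threefolds are exactly the smooth $X(d;d_0)$ with $3\leq d\leq d_0\leq\frac32d$. They satisfy $e\leq d$.
\end{prop}

\begin{proof}
Setting $\alpha=a-e$ and $\beta=a$ matches the two ranges of parameters, and $e=d-2\alpha\leq d$. On $S=\Sigma_e$ we have $s=\{x_1=0\}$ and $M=L$. The members of $|5E+10\tau^*L|$ disjoint from $E$ are the zero loci of the monic quintics in \eqref{eq!g}. So the smooth divisors $T$ correspond to the smooth hypersurfaces $X$ of that form, and over $Q\setminus E$ the double cover is $X\setminus\Gamma$. Thus $X$ is birational to the KCH threefold defined by $T$. Both are smooth with ample canonical class, so they are isomorphic.
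\end{proof}

\section{Complete intersections and their deformations}\label{sec!ci}

\subsection{Open subsets of the moduli space}
For the construction of $\M_d$ see \cite{Vie,Kol}. We use its standard local description. Near a smooth threefold $X$ it is $\Def(X)/\Aut(X)$, where the Kuranishi space $\Def(X)$ is an analytic germ in $H^1(T_X)$. A family containing $X$ is locally induced by a map to $\Def(X)$, whose differential is the Kodaira--Spencer map \cite{Kur}.

\begin{prop}\label{prop!open}
Let $L_1,\dots,L_r$ be divisor classes on $\FF=\FF(\V)$, and let $U$ be a nonempty Zariski open subset of $\bigoplus_jH^0(\FF,L_j)$. Suppose that each $(g_1,\dots,g_r)\in U$ cuts out a smooth threefold $X\subset\FF^\circ$ belonging to $\M_d$, such that
\begin{enumerate}
\item[(a)] $H^2(\hol_X)=0$;
\item[(b)] the restrictions $H^0(\FF,L_j)\to H^0(X,L_j)$ are surjective;
\item[(c)] the Jacobian matrix $(\partial g_j/\partial\rho)$ induces an injection
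\[
\bigoplus_\rho H^1(X,D_\rho)\to\bigoplus_jH^1(X,L_j).
\]
\end{enumerate}
Then the image of $U$ in $\M_d$ is Zariski open, and its closure is a unirational irreducible component.
\end{prop}

\begin{proof}
The normal bundle of $X$ is $N=\bigoplus_j\hol_X(L_j)$, and the map in (c) factors as
\[
\bigoplus_\rho H^1(X,D_\rho)\to H^1(T_\FF|_X)\to H^1(N).
\]
The first arrow is surjective by \eqref{eq!euler} and (a), so the second is injective by (c). The exact sequence
\[
H^0(N)\to H^1(T_X)\to H^1(T_\FF|_X)\to H^1(N)
\]
shows that $H^0(N)\to H^1(T_X)$ is onto. By (b), so is the Kodaira--Spencer map of the family over $U$. As $U$ is smooth, the local classifying map $U\to\Def(X)\subset H^1(T_X)$ is a submersion to $H^1(T_X)$, and so it covers a neighbourhood of the origin.

Thus the image of $U$ in $\M_d$ is open in the Euclidean topology. It is constructible, hence Zariski open. It is irreducible and unirational because $U$ is open in a vector space, and the closure of an irreducible open set is a component.
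\end{proof}

\subsection{One family for all the KCH threefolds}
Consider
\[
P:=\FF(\hol^{d+2})=\PP^1\times\PP(1^{d+2},2,5),
\]
with coordinates $t_0,t_1$ and $u_0,\dots,u_{d+1},y,z$. Let $U_d$ be the set of tuples
\[
(\ell_1,\dots,\ell_d,G)\in H^0(P,M+F)^{\oplus d}\oplus H^0(P,10M)
\]
which cut out a smooth threefold in $P^\circ$, and for which the linear forms $\ell_1(t,u),\dots,\ell_d(t,u)$ in $u$ are independent at every $t\in\PP^1$. These conditions are Zariski open.

\begin{prop}\label{prop!ci}
The threefolds $X$ parametrised by $U_d$ are exactly the KCH threefolds with $p_g=3d-2$. For each of them, $H^0(P,nM+kF)\to H^0(X,nM+kF)$ is surjective whenever $k\geq0$.
\end{prop}

\begin{proof}
Giving forms $\ell_i$ that are independent at every $t$ amounts to giving an exact sequence of vector bundles on $\PP^1$
\begin{equation}\label{eq!res}
0\to\hol(-1)^d\xrightarrow{\ \ell\ }\hol^{d+2}\to\E\to0.
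\end{equation}
Then $\{\ell_1=\dots=\ell_d=0\}\subset P$ is the fourfold $\FF(\E)$, with the same classes $M$ and $F$. The bundle $\E$ is globally generated of rank $2$ and degree $d$. So $\E=\hol(\alpha)\oplus\hol(\beta)$ with $0\leq\alpha\leq\beta$, which means $d\leq d_0\leq\frac32d$. Every such $\E$ occurs: the kernel of $H^0(\E)\otimes\hol\to\E$ has rank $d$, degree $-d$ and no sections, so it is $\hol(-1)^d$.

By \eqref{eq!res}, the $u_i$ restrict to a basis of $H^0(\E)$. After a linear change they are the monomials
\[
t_0^\alpha x_0,\ t_0^{\alpha-1}t_1x_0,\ \dots,\ t_1^\alpha x_0,\qquad t_0^\beta x_1,\ t_0^{\beta-1}t_1x_1,\ \dots,\ t_1^\beta x_1.
\]
A monomial of bidegree $(k,n)$ on $\FF(\E)$ with $x$-part $x_0^ix_1^j$ has degree $k+i\alpha+j\beta$ in $t_0,t_1$. If $k\geq0$, it is therefore a monomial in $t_0,t_1,y,z$ and the $u_i$. So every section of $nM+kF$ on $\FF(\E)$ extends to $P$. In particular, every member of $|10M|$ on $\FF(\E)$ is cut out by some $G$. The two statements now follow from Proposition \ref{prop!KCH} and \eqref{eq!ring} respectively.
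\end{proof}

\begin{teo}\label{thm!first}
For $d\geq3$, the KCH threefolds form a Zariski open subset of $\M_d$, whose closure is a unirational irreducible component.
\end{teo}

\begin{proof}
We apply Proposition \ref{prop!open} to $U_d$, which is nonempty by Example \ref{ex!smooth}. Condition (a) holds by Proposition \ref{prop!inv}, and (b) by Proposition \ref{prop!ci}. On $P$ each $D_\rho$ is one of $F,M,2M,5M$. Since $\alpha,\beta\geq0$, every summand of every $\R_n$ has nonnegative degree. So $H^1(X,D_\rho)=0$ by Lemma \ref{lem!coh}, and (c) holds.
\end{proof}

\subsection{The Cox ring}
A smooth projective variety is a \emph{Mori Dream Space} if its Picard group and its Cox ring are finitely generated \cite[Def.~3.3.4.1]{ADHL}. We use the Lefschetz theorem in the following form \cite[Thm 7.1.1]{Laz}. Let $Y$ be a smooth projective variety, and let $Z$ be the common zero locus of sections of $c$ ample line bundles, with $\dim Y-c\geq3$. Then $H^2(Y,\ZZ)\to H^2(Z,\ZZ)$ is an isomorphism.

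\begin{teo}\label{thm!MDS}
Let $X$ be any KCH threefold, with equation \eqref{eq!g}. Then $\Pic(X)=\ZZ M\oplus\ZZ F$, and the Cox ring of $X$ is $\CC[t_0,t_1,x_0,x_1,y,z]/(g)$. In particular $X$ is a Mori Dream Space.
\end{teo}

\begin{proof}
By \eqref{eq!ring} we only have to compute $\Pic(X)$, which equals $H^2(X,\ZZ)$ because $H^1(\hol_X)=H^2(\hol_X)=0$. The family over $U_d$ is smooth and projective, its base is connected, and $M,F$ are line bundles on its total space. So it is enough to show that $M,F$ form a basis of $H^2(X,\ZZ)$ for one member.

Take a general member. Then $W=\{G=0\}\subset\PP(1^{d+2},2,5)$ is smooth of dimension $d+2$ and misses the two singular points, since this is an open condition satisfied by $z^2+y^5+\sum u_i^{10}$. So $M$ is an ample line bundle on $W$. The locus $Z=W\cap\{y=z=0\}$ is a hypersurface in $\PP^{d+1}$. As $d\geq3$, the Lefschetz theorem gives
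\[
H^2(W,\ZZ)\cong H^2(Z,\ZZ)\cong H^2(\PP^{d+1},\ZZ)=\ZZ M.
\]
Finally, $X$ is cut out in $\PP^1\times W$ by $d$ sections of the ample line bundle $M+F$. Hence $H^2(X,\ZZ)\cong H^2(\PP^1\times W,\ZZ)=\ZZ M\oplus\ZZ F$.
\end{proof}

\section{The second component}\label{sec!second}

In this section $d=8m$ and $d_0=7m$ with $m\geq1$, so that
\[
\E=\hol(-m)x_0\oplus\hol(9m)x_1,\qquad e=10m>d.
\]
We apply Proposition \ref{prop!open} in the fourfold $\FF(\E)$ itself. The groups $H^1(X,D_\rho)$ no longer all vanish, but the Jacobian map is triangular.

\begin{lem}\label{lem!jac}
Every smooth $X=X(8m;7m)$ satisfies condition {\rm(c)} of Proposition \ref{prop!open}.
\end{lem}

\begin{proof}
By the chain rule, (c) does not depend on the choice of homogeneous coordinates, so we may use the equation \eqref{eq!g}. The monomial $x_0^ix_1^jy^pz^q$ spans a summand of $\R_n$ of degree $(9j-i)m$. This degree is negative if $j=0$ and $i>0$. Hence $x_1$ divides $b_2,\dots,b_{10}$, and
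\[
g=z^2-y^5-x_1h(t,x,y),\qquad h\equiv c\,x_0^9\mod(x_1,y),
\]
where $c$ is a constant. We have $c\neq0$, since otherwise $X$ would be singular along $x_1=y=z=0$.

For $n\leq10$ the summands of $\R_n$ with $j\geq1$ have nonnegative degree, so they do not contribute to $H^1$. The classes of $t_0,t_1,x_0,x_1,y,z$ are $F$, $F$, $M+mF$, $M-9mF$, $2M$, $5M$. Lemma \ref{lem!coh} gives $H^1(X,D_\rho)=0$ for $\rho=t_0,t_1,x_0$, and
\begin{align*}
H^1(X,D_{x_1})&=H^1(\hol(-10m))\,x_0,\\
H^1(X,D_y)&=H^1(\hol(-2m))\,x_0^2,\\
H^1(X,D_z)&=H^1(\hol(-5m))\,x_0^5\oplus H^1(\hol(-3m))\,x_0^3y\oplus H^1(\hol(-m))\,x_0y^2.
\end{align*}
Take elements $\xi x_0$, $\eta x_0^2$, $\zeta$ of these three groups. In computing their image in $H^1(X,10M)=H^1(\R_{10})$ we may discard all terms divisible by $x_1$. Modulo $x_1$, the derivatives of $g$ with respect to $x_1,y,z$ are $-h$, $-5y^4$, $2z$. So the image is
\[
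-\xi\,x_0h-5\eta\,x_0^2y^4+2\zeta z.
\]
Suppose that it vanishes. The coefficient of $x_0^{10}$ is $-c\xi$, so $\xi=0$. The coefficient of $x_0^2y^4$ is then $-5\eta$, so $\eta=0$. The terms containing $z$ give $\zeta=0$.
\end{proof}

\begin{teo}\label{thm!second}
Let $d$ be a positive multiple of $8$. The smooth $X(d;\frac78d)$ form a Zariski open subset of $\M_d$. Its closure is a unirational irreducible component, which contains every $X(d;\frac78d)$ and no KCH threefold.
\end{teo}

\begin{proof}
Let $U\subset H^0(\FF(\E),10M)$ be the open set of equations of smooth hypersurfaces. It is nonempty by Example \ref{ex!smooth}. Conditions (a), (b) and (c) of Proposition \ref{prop!open} hold by Proposition \ref{prop!inv}, formula \eqref{eq!ring} and Lemma \ref{lem!jac}. So the image of $U$ is open, and its closure is a unirational component.

The threefolds in $U$ have canonical image $\Sigma_e$ with $e>d$, while the KCH threefolds have canonical image $\Sigma_e$ with $e\leq d$. The two open subsets of $\M_d$ are therefore disjoint, so each is disjoint from the closure of the other.

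Finally, let $X_0$ be any $X(d;\frac78d)$. The general member of a general pencil in $|10M|$ through $X_0$ is smooth. Thus $X_0$ is a fibre of a flat family over a smooth curve whose other fibres belong to $U$. By adjunction, the relative canonical class is the restriction of the ample $\QQ$-Cartier class $M+(d-2)F$. So this is a family of canonical threefolds, and $X_0$ lies in the closure of the image of $U$.
\end{proof}

\end{document}
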